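\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title[Level raising and the pseudo-isomorphism class]{Level raising of Hida deformations and the pseudo-isomorphism classes of the duals of Selmer groups}
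\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we determine, up to any prescribed precision, which Iwasawa modules occur as the dual fine Selmer groups and the dual Greenberg Selmer groups of a class of Hida deformations obtained by level raising from a fixed self-dual residual representation. The only constraints are the residual Selmer data and global duality. As an application, let $F$ be a Galois number field, not necessarily abelian, satisfying some conditions at $p$. We prove that for a dense set of these deformations, the dual fine Selmer group over the cyclotomic $\Z_p$-extension of $F$ is pseudo-null, and each component of the dual Greenberg Selmer group is torsion with a square-free characteristic ideal prime to $p$. Mazur's cotorsion conjecture over $F$ then holds for every member of the family, and Greenberg's semisimplicity conjecture for all but finitely many members. No main conjecture and no vanishing of $\mu$-invariants is assumed.
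\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}\label{ssmain}

Let $p\ge 7$ be a prime number, $\chi$ the $p$-adic cyclotomic character, and $\omega$ its reduction modulo $p$. Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$, and $\gamma$ a topological generator of $\Gamma:=\Gal(\Q_\infty/\Q)$. We put $\Lambda:=\Z_p[[x]]$ and $\mf m:=(p,x)$, and define $\kappa\colon G_\Q\to\Gamma\to\Lambda^\times$ by $\gamma\mapsto 1+x$.

We fix a representation $\bar\rho\colon G_\Q\to\GL_2(\F_p)$ and a finite Galois extension $F/\Q$ with group $\Delta$, subject to the following conditions.
\begin{itemize}
\item[(A1)] The map $\bar\rho$ is surjective, and $\det\bar\rho=\omega$.
\item[(A2)] The restriction $\bar\rho|_{G_{\Q_p}}$ has a quotient character $\bar\beta\colon G_{\Q_p}\to\F_p^\times$ with $\bar\beta^2\ne1$. We fix such a quotient.
\item[(A3)] We have $p\nmid\#\Delta$ and $[F(\mu_p):F]>2$. For $v\mid p$, neither $\bar\beta$ nor $\omega\bar\beta^{-1}$ is trivial on $G_{F_v}$.
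\end{itemize}
For a given $F$ and a given elliptic curve $E/\Q$ without complex multiplication, $E[p]$ satisfies these conditions for a set of primes $p$ of positive density (see \S\ref{secapp}).

Fix $\zeta\in\omega(G_F)\setminus\{\pm1\}$. We call a prime number $q$ \emph{silent} if $q\equiv\zeta \bmod p$, the prime $q$ splits completely in $F$ and is unramified for $\bar\rho$, and $\bar\rho(\Frob_q)$ has eigenvalues $-q$ and $-1$. A representation of $G_{\Q_\ell}$ is called \emph{Steinberg} if it is conjugate to $\eta\otimes\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$ with $\eta^2=1$. We allow $*=0$.

\begin{dfn}\label{dfnadm}
Let $A$ be a non-zero quotient ring of $\Lambda$. A continuous, finitely ramified lift $\rho\colon G_\Q\to\GL_2(A)$ of $\bar\rho$ with $\det\rho=\chi$ is \emph{admissible} if the following hold.
\begin{enumerate}[(i)]
\item The restriction $\rho|_{G_{\Q_p}}$ has a free quotient $\beta$ of rank one lifting $\bar\beta$, and $\beta\kappa$ agrees on $I_p$ with the Teichm\"uller lift of $\bar\beta$.
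\item For each $\ell\neq p$, either $\rho$ is minimally ramified at $\ell$, or $\ell$ is silent and $\rho$ is Steinberg at $\ell$.
\end{enumerate}
As usual, ``minimally ramified'' means that $\rho(I_\ell)\simeq\bar\rho(I_\ell)$ if $p\nmid\#\bar\rho(I_\ell)$, and that $\rho$ is Steinberg at $\ell$ otherwise. We denote by $\mc H$ the set of admissible lifts to $\Lambda$.
\end{dfn}

By \cite{KW} and the ordinary modularity lifting theorem \cite{Wi,Di}, the arithmetic specializations of any $\rho\in\mc H$ are modular. Thus $\rho$ is the self-dual twist of an ordinary Hida deformation.

Let $F_\infty$ be a Galois extension of $\Q$ containing $F_{\rm cyc}:=F\Q_\infty$ such that $F_\infty/F$ is pro-$p$ and unramified outside $p$. The main example is $F_{\rm cyc}$ itself. We put $R:=\Lambda[[\Gal(F_\infty/\Q)]]$. For $\rho\in\mc H$, let $\T=\Lambda^2$ be its underlying module, $\T^-$ the quotient $\beta$, and $\mc A:=\T\otimes_\Lambda\Lambda^\vee$, where $\vee$ denotes the Pontryagin dual. Among the classes in $H^1(F_\infty,\mc A)$ unramified outside $p$, those which vanish at all primes above $p$ form the fine Selmer group, and those which vanish there after the projection to $\T^-\otimes\Lambda^\vee$ form the Greenberg Selmer group. We denote their Pontryagin duals by
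\[
X(\rho)\quad\text{and}\quad Y(\rho)
\]
respectively, and regard them as right $R$-modules.

For $F_\infty=\Q_\infty$, Ohshita \cite{Oh} expressed the pseudo-isomorphism class of the dual fine Selmer group of a Hida deformation in terms of the Kolyvagin derivatives of Beilinson--Kato elements, under the main conjecture and some local hypotheses. His work builds on \cite{MR,Oc}; see \cite{An} for a recent result of this kind. Such formulas do not tell us which modules actually occur. The expectations are as follows. The specializations of $Y(\rho)$ over $F_{\rm cyc}$ should be torsion (Mazur \cite{Ma}) and semisimple, with vanishing $\mu$-invariant (Greenberg \cite{Gr}). The module $X(\rho)$ should be pseudo-null, in the spirit of Conjecture B of Coates--Sujatha \cite{CS}; see \cite{Jh} for Hida deformations and \cite{LP} for the question in general. Mazur's conjecture is a theorem of Kato \cite{Ka} and Rohrlich \cite{Ro} when $F$ is abelian, and it is open for general $F$. The other statements are open in general even for $F=\Q$.

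Our first main theorem describes the modules which occur. Let $\iota$ be the $\Lambda$-linear involution of $R$ inverting group elements. Let $P$ be the free right $R$-module with basis $e_1,\dots,e_r,f_1,\dots,f_r$, equipped with the Hermitian form given by
\[
\langle e_i,e_j\rangle=\langle f_i,f_j\rangle=0,\qquad \langle e_i,f_j\rangle=\delta_{ij},\qquad
\langle ma,m'b\rangle=a^\iota\langle m,m'\rangle b .
\]
We call such a basis \emph{hyperbolic}. A \emph{Lagrangian} is an isotropic free direct summand $L$ of rank $r$. We put
\[
Y(L):=P/(L+e_1R+\dots+e_rR),\qquad X(L):=Y(L)/f_1R .
\]
The same terminology is used over the quotients of $R$ to which $\iota$ descends.

\begin{thm}\label{thmA}
Assume {\rm (A1)--(A3)}. Then $\mc H$ is not empty. There exist an integer $r\geq1$ and a Lagrangian $\bar L\subseteq P/\mf mP$ such that for every $\rho_0\in\mc H$, there is a Lagrangian $L_0\subseteq P$ lifting $\bar L$ with the following properties.
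\begin{enumerate}[{\rm (i)}]
\item We have $X(\rho_0)\simeq X(L_0)$ and $Y(\rho_0)\simeq Y(L_0)$.
\item Let $n\ge1$, let $L\subseteq P$ be any Lagrangian with $L\equiv L_0\bmod \mf m^n$, and let $\mf a$ be any open two-sided ideal of $R$. Then there exists $\rho\in\mc H$ with $\rho\equiv\rho_0\bmod\mf m^n$ such that
\[
X(\rho)/\mf a\simeq X(L)/\mf a\quad\text{and}\quad Y(\rho)/\mf a\simeq Y(L)/\mf a .
\]
\end{enumerate}
\end{thm}

Taking $n=1$, we see that the limits of the pairs $(X(\rho),Y(\rho))$ are exactly the pairs $(X(L),Y(L))$ for the Lagrangians $L$ lifting $\bar L$.

Our second main theorem gives exact information on pseudo-isomorphism classes. Suppose $F_\infty=F_{\rm cyc}$, so that $R=\Lambda[[\Gamma]][\Delta]$. Put $u:=\gamma-\gamma^{-1}$. Let $\mc O$ be the ring of integers of a finite unramified extension of $\Q_p$ such that $\mc O[\Delta]$ is a product of matrix rings over $\mc O$, and put
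\[
\widetilde\Lambda:=\Lambda[[\Gamma]]\otimes\mc O=\mc O[[x,u]],\qquad \partial:=\partial/\partial u .
\]
For an irreducible representation $\tau$ of $\Delta$ over $\mc O$ and a right $R$-module $Z$, we write $Z_\tau:=Z\otimes_{\Z_p[\Delta]}\tau$.

\begin{thm}\label{thmB}
Assume {\rm (A1)--(A3)} and $F_\infty=F_{\rm cyc}$. For any $\rho_0\in\mc H$ and any $n\ge1$, there exists $\rho\in\mc H$ with $\rho\equiv\rho_0\bmod\mf m^n$ satisfying the following.
\begin{enumerate}[{\rm (i)}]
\item The $\Lambda[[\Gamma]]$-module $X(\rho)$ is pseudo-null.
\item For every $\tau$, the ideal $\Fitt_{\widetilde\Lambda,0}(Y(\rho)_\tau)$ contains an element $D_\tau$ having no common factor with $\partial D_\tau$. Moreover, $u\nmid D_\tau$ unless $\tau$ is orthogonal.
\end{enumerate}
In particular, $Y(\rho)_\tau$ is pseudo-isomorphic to a cyclic torsion module whose characteristic ideal is square-free and has no prime factor in $\mc O[[x]]$. So its $\mu$-invariant is zero.
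\end{thm}

In \S\ref{secapp} we deduce that Mazur's conjecture over $F$ holds for every member of such a family. For all but finitely many members, the Selmer group is semisimple and the fine Selmer group has $\lambda=0$. We also obtain a converse to the theorem of Mazur--Rubin \cite{MR2} on skew-Hermitian presentations.

\begin{rem}
We impose no condition on the size of the Selmer group of $\bar\rho$, not even its finiteness over $F_{\rm cyc}$. On the other hand, Theorem \ref{thmB} concerns a dense subset of $\mc H$, and it does not prove the conjectures above for a family given in advance. Its $\mu$-invariant is the two-variable one. The vanishing of $\mu$ for an individual form depends only on $\bar\rho$ (see \cite{EPW} for $F=\Q$), so our method cannot reach it. For a fixed elliptic curve over $\Q$ and large $p$, see \cite{GZ}.
\end{rem}

The closest earlier results known to us are the following. Emerton, Pollack and Weston \cite{EPW} computed the variation of $\lambda$ under level raising when $\mu=0$, and Ray \cite{Ray} constructed newforms with prescribed $\lambda$-invariant. These results concern Selmer groups modulo $p$, which Theorem \ref{thmA} keeps fixed while it moves everything else. For class groups, Ozaki \cite{Oz} realized every finite Iwasawa module by varying the number field.

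\subsection{Strategy}
We first choose Kolyvagin primes, as in \cite{MR} and of the type used in \cite{BD}. They make the global cohomology a Lagrangian $L(\rho)$ in a sum of local cohomology groups, and $L(\rho)$ determines both Selmer groups. The local cohomology at a silent prime is zero. So new ramification at silent primes does not change the ambient space, although it may move $L(\rho)$.

To move $L(\rho)$ to a given position, we combine $\rho$ and a basis of $L(\rho)$ into one representation with values in a group of affine transformations. We then deform this representation with prescribed local behavior, using the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}. The affine group is not reductive, and some obstructions cannot be removed by adding primes. The key step is Lemma \ref{lemkey}, where a commutator computation shows that these obstructions vanish whenever the target is isotropic. Ramakrishna's method \cite{Ra,Ta} then gives a lift to $\Lambda$. Theorem \ref{thmB} follows from a Bertini type argument for Lagrangians, since its conclusions can be certified at finite precision.

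In \S\ref{secprel} we collect facts on Galois groups. The Lagrangian $L(\rho)$ is constructed in \S\ref{secL}. We prove two lifting results in \S\ref{seclift}, and deform $L(\rho)$ in \S\ref{secdef}. The main theorems are proved in \S\ref{secpf}, and \S\ref{secapp} contains the applications.

\section*{Notation}
We write $\bar T$ for the module underlying $\bar\rho$, and $\ad$ for its trace zero endomorphisms. For an $\F_p[G_\Q]$-module $M$, we put $M^*:=\Hom(M,\mu_p)$. We fix a generator of $\Z_p(1)$. For a finite set $S$ of primes, $G_S$ is the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. For a matrix $B$ over a group ring, $B^\dagger$ is the transpose of $B^\iota$.

In \S\S\ref{secprel}--\ref{secdef}, $F'$ is a finite Galois extension of $\Q$ with $F\subseteq F'\subseteq F_\infty$, we put $G:=\Gal(F'/\Q)$, and $A$ is a non-zero finite quotient ring of $\Lambda$. We put $\bar W:=\bar T\otimes\F_p[G]$, with the diagonal left action of $G_\Q$ and the right action of $G$. Let $\tr\colon\F_p[G]\to\F_p$ be the coefficient of the identity. The pairing $(t\otimes a,t'\otimes a')\mapsto\det(t,t')\tr(a^\iota a')$ identifies $\bar W^*$ with $\bar W$.

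For local duality and the Greenberg--Wiles formula, we refer to \cite[\S2.3]{DDT}. We use Poitou--Tate duality in the form \cite[Theorem 2.3.4]{MR}.

\section{Preliminaries}\label{secprel}

\subsection{Galois groups}
We use two standard facts for $p\ge7$. First, $H^1(\SL_2(\F_p),\ad)=0$ by \cite[Lemma 2.48]{DDT}. Second, $\SL_2(\Z/p^2)\to\SL_2(\F_p)$ does not split by \cite[IV.3.4]{Se}.

By (A3), the group $\bar\rho(G_F)$ contains $\SL_2(\F_p)$. It has no non-trivial quotient of $p$-power order, so it equals $\bar\rho(G_{F_\infty})$. We fix $\sigma_+,\sigma_-,\sigma_0\in G_F$, each topologically generating a group of order prime to $p$, such that
\[
\bar\rho(\sigma_\pm)=\pm\diag(\zeta,1),\qquad \bar\rho(\sigma_0)=-1 .
\]
They lie in $G_{F_\infty}$. Their images under any lift of $\bar\rho$ are conjugate to the Teichm\"uller lifts of these matrices. Any class in $H^1$ with $p$-power torsion coefficients is represented by a cocycle vanishing at $\sigma_+$, and also by one vanishing at $\sigma_-$. We use such cocycles when we evaluate at $g\sigma_\pm$.

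\begin{lem}\label{lemsurj}
Let $N$ be a closed normal subgroup of a profinite group $H$. Let $V_i$ be finitely many pairwise non-isomorphic absolutely irreducible $\F_p[H]$-modules, and $\mc V_i\subseteq\Hom_H(N,V_i)$ finite-dimensional spaces of continuous homomorphisms. Then $N\to\prod_i\Hom(\mc V_i,V_i)$ is surjective.
\end{lem}

\begin{proof}
The image is an $H$-submodule. Every maximal submodule of the target is the kernel of the evaluation at a non-zero element of some $\mc V_i$, so it does not contain the image.
\end{proof}

Note that $\ad\not\simeq\ad^*$, as the action of scalar matrices shows.

\begin{lem}\label{lemH1}
Let $\Omega$ be the compositum of $F'(\bar\rho)$ and the fields cut out by finitely many admissible lifts to finite rings. Then
\[
H^1(\Omega/F,\bar T)=H^1(\Omega/F',\bar T)=0,\qquad H^1(\Omega/\Q,\ad^*)=0 .
\]
\end{lem}

\begin{proof}
The element $\sigma_0$ is central in $\Gal(\Omega/\Q)$ and acts on $\bar T$ by $-1$. This gives the first assertion. Next, we have $H^1(\GL_2(\F_p),\ad^*)=0$. The group $\Gal(\Omega/\Q(\bar\rho))$ embeds in the product of $G$ and some congruence subgroups of $\GL_2$. Hence each of its $G_\Q$-chief factors is isomorphic to $\ad$ or has trivial $G_{F'}$-action. None of them is $\ad^*$, and the inflation-restriction sequence gives the second assertion.
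\end{proof}

\subsection{Local cohomology at silent primes}\label{sssilent}
Let $\mf t$ and $\mf n$ be the lines of diagonal and of strictly upper triangular matrices in $\ad$. They are the eigenspaces of $\sigma_-$ for the eigenvalues $1$ and $\zeta$. The eigenvalues of $\sigma_-$ on $\bar W$ are $-1$ and $-\zeta$, which differ from $1$ and $\zeta$.

Let $M$ be an extension of $\ad$ by $\bar W^d$, where $d\ge0$. Let $q\neq p$ be a prime unramified for $M$ with $q\equiv\zeta\bmod p$, such that $\Frob_q$ acts on $M$ as $\sigma_-$. Since $\sigma_-$ acts semisimply, we have
\[
H^1(\Q_q,M)=H^1(\Q_q,\ad)=H^1(\Q_q,\mf t)\oplus H^1(\Q_q,\mf n).
\]
Both summands are lines, and the first is the unramified subspace. We write $t_q(c)\in\mf t$ for the value at $\Frob_q$ of the first component of a class $c$. An unramified class $\phi\in H^1(\Q_q,M^*)$ pairs with a suitable generator of $H^1(\Q_q,\mf n)$ to give $\phi(\Frob_q)(n_0)$, where $n_0$ is a fixed generator of $\mf n$.

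Finally, let $\rho$ be an admissible lift to $A$. If $q$ is unramified in $F'(\rho)$ with Frobenius $\sigma_-$, then $q$ is silent and $\rho$ is Steinberg at $q$, because $q=\det\rho(\sigma_-)$ in $A$.

\section{The Lagrangian $L(\rho)$}\label{secL}

Let $\rho$ be an admissible lift to $A$, with underlying module $T$, and let $T^+$ be the kernel of $T\to T^-$.

\begin{dfn}
A \emph{Kolyvagin set} for $(\rho,F')$ is a finite set $Q$ of primes with the following properties.
\begin{enumerate}[(i)]
\item Each $\ell\in Q$ satisfies $\ell\equiv\zeta\bmod p$, splits completely in $F'$ and is unramified for $\rho$, and $\rho(\Frob_\ell)$ is conjugate to $\diag(\ell,1)$.
\item No non-zero class in $H^1(F,\bar T)$ is unramified outside $p$ and trivial at all primes above $Q_p:=\{p\}\cup Q$.
\end{enumerate}
\end{dfn}

Let $r-1$ be the dimension of the space of classes in $H^1(F,\bar T)$ which are unramified outside $p$ and trivial above $p$.

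\begin{lem}\label{lemQ}
Given $F'$ and finitely many admissible lifts to finite rings, there is a set of $r-1$ primes which is a Kolyvagin set for all of them.
\end{lem}

\begin{proof}
Let $\Omega$ be as in Lemma \ref{lemH1}, and $c_1,\dots,c_{r-1}$ a basis of the above space. By Lemmas \ref{lemsurj} and \ref{lemH1}, there are $g_i\in G_\Omega$ such that $c_j(g_i)=0$ for $j\neq i$ and $c_i(g_i)\notin(\sigma_+-1)\bar T$. Take primes with Frobenius elements $g_i\sigma_+$ in a sufficiently large finite Galois extension of $\Q$.
\end{proof}

Fix a Kolyvagin set $Q$ with $r-1$ elements. We put $R_A:=A[G]$ and $W:=T\otimes_AR_A$, and define right $R_A$-modules
\begin{gather*}
P(\rho):=\bigoplus_{v\in Q_p}H^1(\Q_v,W),\\
U^0:=\bigoplus_{\ell\in Q}H^1_{\rm ur}(\Q_\ell,W),\qquad
U:=H^1(\Q_p,T^+\otimes R_A)\oplus U^0 .
\end{gather*}
Let $L(\rho)$ be the group of classes in $H^1(\Q,W)$ unramified outside $Q_p$. The pairing $W\times W\to R_A(1)$ given by $(t\otimes a,t'\otimes a')\mapsto\det(t,t')a^\iota a'$ is skew-Hermitian. So the sum of the local cup products is a Hermitian form on $P(\rho)$. We call a hyperbolic basis of $P(\rho)$ \emph{adapted} if $e_1,\dots,e_r$ span $U$ and $e_2,\dots,e_r$ span $U^0$.

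\begin{prop}\label{propL}
The following hold.
\begin{enumerate}[{\rm (i)}]
\item The module $P(\rho)$ has an adapted basis, and localization identifies $L(\rho)$ with a Lagrangian in $P(\rho)$.
\item These objects commute with passage to quotients of $A$ and $G$, and adapted bases can be lifted along such quotients.
\item If $\rho$ is the reduction of $\tilde\rho\in\mc H$, then $X(\tilde\rho)\otimes_RR_A\simeq X(L(\rho))$ and $Y(\tilde\rho)\otimes_RR_A\simeq Y(L(\rho))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ run through the finite left $R_A$-modules, and let $G_\Q$ act diagonally on $T\otimes_AM$. Note that $\Gal(F'/F)$ acts trivially on a simple $M$. We examine the local cohomology as a functor of $M$.

At $p$, the groups $H^0$ and $H^2$ of $T^\pm\otimes M$ vanish by (A3) and local duality. So $H^1(\Q_p,T^\pm\otimes M)$ is exact in $M$ and has order $\#M$, and $H^1(\Q_p,T\otimes M)$ is an extension of these two functors. At $\ell\in Q$, we have $T\otimes M\simeq M(1)\oplus M$. Since $\ell\not\equiv1\bmod p$, each summand has $H^1\simeq M$, and the second gives the unramified classes. At a silent prime, no composition factor of $T\otimes M$ is $1$ or $\omega$, so all cohomology vanishes.

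At any other $\ell$, some open normal subgroup $I'\subseteq I_\ell$ of index prime to $p$ acts trivially on $F'$, and acts on $T$ either trivially or by upper unipotent matrices, non-trivially modulo $\mf m$. Then $(T\otimes M)^{I'}$ is $M^2$ or $M$. Hence $(T\otimes M)^{I_\ell}$ is exact in $M$, and $H^1(I_\ell,T\otimes M)$ is left exact.

Let $\mc S(M)\subseteq H^1(\Q,T\otimes M)$ consist of the classes unramified outside $Q_p$, and let $\mc S_0(M)$ consist of those which are also trivial at $Q_p$. Since $H^0(\Q,T\otimes M)=0$, both functors are left exact. By the definition of $Q$, the functor $\mc S_0$ vanishes on simple modules, so it is zero. The Tate dual of $T\otimes M$ is $T\otimes M^\vee$, and $\#H^0(\mathbb R,T\otimes M)=\#M$. So the Greenberg--Wiles formula gives $\#\mc S(M)=(\#M)^r$. Thus $\mc S$ is exact.

An exact functor $\mc E$ with $\#\mc E(M)=(\#M)^k$ for all $M$ satisfies $\mc E(M)=\mc E(R_A)\otimes_{R_A}M$. The module $\mc E(R_A)$ is then projective, and it is free of rank $k$ by the case of simple $M$. Therefore $L(\rho)$, $P(\rho)$, $U$, $U^0$ are free of ranks $r$, $2r$, $r$, $r-1$, and they commute with base change. The maps from $L(\rho)$, $U$ and $U^0$ to $P(\rho)$ stay injective after tensoring with any $M$, so they split.

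The form on $P(\rho)$ is perfect, since it is so modulo $\mf m$ by local duality. The submodule $U$ is isotropic, and $L(\rho)$ is isotropic by the reciprocity law. Choose a basis $e_i$ of $U$ such that $e_2,\dots,e_r$ span $U^0$, and choose $f_j$ with $\langle e_i,f_j\rangle=\delta_{ij}$. Replacing $f_j$ by $f_j-\frac12\sum_ie_i\langle f_i,f_j\rangle$, we get an adapted basis. All these choices can be made to lift a given adapted basis over a quotient. This proves (i) and (ii).

The same local computations show that the Greenberg and the fine Selmer groups of $\T\otimes_\Lambda M$ are left exact functors of a finite $R$-module $M$. By Shapiro's lemma, it follows that $Y(\tilde\rho)\otimes_RR_A$ and $X(\tilde\rho)\otimes_RR_A$ are dual to their values at $M=R_A^\vee$. These values are the kernels of
\[
L(\rho)\otimes R_A^\vee\longrightarrow (P(\rho)/V)\otimes R_A^\vee
\]
for $V=U$ and $V=U^0$ respectively. By the Hermitian form, the dual of this kernel, with its contragredient action, is $P(\rho)/(L(\rho)+V^\perp)$. Since $U^\perp=U$ and $(U^0)^\perp=U+f_1R_A$, we obtain (iii).
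\end{proof}

\section{Level raising at silent primes}\label{seclift}

In \S\ref{ssram} we adapt Ramakrishna's method to $\Lambda$. In \S\ref{ssgw} we construct cohomology classes with prescribed localizations.

\subsection{Lifting to $\Lambda$}\label{ssram}

\begin{prop}\label{propram}
Every admissible lift $\rho$ to $A$ is the reduction of an element of $\mc H$.
\end{prop}

\begin{proof}
Let $S$ consist of $p$ and the primes where $\rho$ ramifies. We impose condition (i) of Definition \ref{dfnadm} at $p$, the Steinberg condition at the silent primes of $S$, and minimal ramification elsewhere. Let $\mc N_v\subseteq H^1(\Q_v,\ad)$ be their tangent spaces relative to $\Lambda$, and put $h^0_v:=\dim H^0(\Q_v,\ad)$.

For $v\ne p$, the condition is liftable and $\dim\mc N_v=h^0_v$ (see \cite{Ra} and \cite[\S1]{Ta}). At $p$, the character $\omega\bar\beta^{-2}$ differs from $\omega$ by (A2), and from $1$ because $\omega$ is not a square. So its $H^2$ vanishes, and the condition is liftable. The $H^1$ of the Borel subalgebra of $\ad$ has dimension $h_p^0+2$, injects into $H^1(\Q_p,\ad)$, and surjects onto $H^1(\Q_p,\F_p)$. The space $\mc N_p$ is the preimage of the unramified line, so $\dim\mc N_p=h^0_p+1$. Since $\bar\rho$ is odd, we obtain
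\[
\dim H^1_{\mc N}(\Q,\ad)=\dim H^1_{\mc N^\perp}(\Q,\ad^*).
\]
If these groups vanish, then Poitou--Tate duality lets us lift $\rho$ through successive small extensions up to $\Lambda$, keeping the local conditions (\cite[\S1]{Ta}). Otherwise, take non-zero classes $h$ and $\phi$ in them, and put $\Omega:=F(\rho)$. By Lemma \ref{lemH1}, we have $\phi|_{G_\Omega}\ne0$.

We claim that $h|_{G_\Omega}\neq0$, and argue as in Boston's appendix to \cite{MW}. Put $\tilde A:=A\times_{\F_p}\F_p[\varepsilon]$ and $\tilde\rho:=(\rho,(1+\varepsilon h)\bar\rho)$. It suffices to show that $H:=\tilde\rho(G_{F(\mu_{p^\infty})})$ equals $\SL_2(\tilde A)$. Let $C_i$ be the $i$-th congruence subgroup of $\SL_2(\tilde A)$. As $\mf{sl}_2(\F_p)$ is perfect, we have $C_2=[C_1,C_1]$. So if $H\ne\SL_2(\tilde A)$, then $H\cap C_1$ does not surject onto $C_1/C_2$, which is a sum of copies of $\ad$. Hence $\tilde A$ has a quotient ring of order $p^2$ over which the image of $H$ is isomorphic to $\SL_2(\F_p)$. This ring cannot be $\Z/p^2$, so it is $\F_p[\varepsilon]$. The corresponding class in $H^1(\Q,\ad)$ vanishes over $F(\mu_{p^\infty},\bar\rho)$. It is zero, since $H^1(\GL_2(\F_p),\ad)=0$ and $G_{F(\mu_{p^\infty})}$ acts trivially on $\Gal(F(\mu_{p^\infty},\bar\rho)/\Q(\bar\rho))$. Looking at $\beta|_{I_p}$, we see that $(x,0)\in\tilde A$ maps to $0$. Then $(0,\varepsilon)$ does not, and the class is a non-zero multiple of $h$. This contradiction proves the claim.

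By Lemma \ref{lemsurj}, there is $g\in G_\Omega$ such that $h(g)$ has a non-zero $\mf t$-component and $\phi(g)(n_0)\ne0$. Take $q\notin S$ with Frobenius $g\sigma_-$ in a sufficiently large finite extension. Then $q$ is silent and $\rho$ is Steinberg at $q$. Add $q$ to $S$, with $\mc N_q=H^1(\Q_q,\mf n)$. By reciprocity with $\phi$, every class in the new Selmer group vanishes at $q$. So the new group is contained in the old one, and it does not contain $h$. We conclude by induction.
\end{proof}

\subsection{A theorem of Grunwald--Wang type}\label{ssgw}
Let $\rho$ be an admissible lift to $A$, and put $\Omega:=F'(\rho)$. Let $S$ be a finite set of primes containing $p$ and all primes ramified in $\Omega$. Let $\Omega'/\Omega$ be the finite abelian extension cut out by the restrictions of all classes in $H^1(G_S,\bar W)$. It is Galois over $\Q$ and unramified outside $S$.

Let $d\ge0$, and let $\xi\colon G_S\to\bar W^d$ be a cocycle. We define a $G_S$-module $M(\xi):=\bar W^d\oplus\ad$ by
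\begin{equation}\label{eqM}
g(w,a):=\bigl(gw-(ga)\xi(g),\ ga\bigr),\qquad ga:=\bar\rho(g)a\bar\rho(g)^{-1}.
\end{equation}
It is an extension of $\ad$ by $\bar W^d$, and $G_{\Omega'}$ acts trivially on it.

\begin{prop}\label{propgw}
Put $M:=M(\xi)$. Let $z\in\bigoplus_{v\in S}H^1(\Q_v,M)$ be orthogonal to $H^1(\Omega'/\Q,M^*)$. Then there exist silent primes $q,q'\notin S$ with Frobenius $\sigma_-$ in $\Omega'$, and a class $c\in H^1(G_{S\cup\{q,q'\}},M)$, such that $c$ localizes to $z$ at $S$ and $t_q(c)=t_{q'}(c)=0$.
\end{prop}

\begin{proof}
We construct distinct primes $q_1,q_2,\dots$ outside $S$ with Frobenius $\sigma_-$ in $\Omega'$, and classes $c_j\in H^1(G_{S\cup\{q_j\}},M)$. The class $c_j$ will localize to $z$ at $S$ and be ramified at $q_j$. Putting $s_j:=t_{q_j}(c_j)$, we also require
\begin{equation}\label{eqlink}
t_{q_j}(c_i)=t_{q_i}(c_j)=-s_i\qquad (i<j).
\end{equation}
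This suffices. Indeed, $s_i=s_j$ for some $i<j$, and we can take $c:=(c_i+c_j)/2$.

Suppose that $q_i$ and $c_i$ are given for $i<j$, and put $S_j:=S\cup\{q_i\mid i<j\}$. Extend $z$ to a tuple $z'$ on $S_j$ by taking at $q_i$ the unramified class with value $-s_i$. Pairing with $z'$ defines a linear form $\lambda$ on $V:=H^1(G_{S_j},M^*)$. The subspace $V_0:=H^1(\Omega'/\Q,M^*)$ localizes to zero at each $q_i$, since $\sigma_-$ has order prime to $p$. So $\lambda$ vanishes on $V_0$.

For $\phi\in V$, the image of $\phi$ in $H^1(G_{S_j},\bar W^d)$ is trivial at the silent primes $q_i$. It therefore comes from $G_S$, and vanishes on $G_{\Omega'}$. Thus restriction gives an injection
\[
V/V_0\hookrightarrow\Hom_{G_\Q}(G_{\Omega'},\ad^*).
\]
Let $h_i\in H^1(\Q,\ad)$ be the image of $c_i$. The $h_i$ are linearly independent on $G_{\Omega'}$, because $h_i$ is ramified at $q_i$, while $\Omega'$ and the other $h_{i'}$ are not. By Lemma \ref{lemsurj}, there is $g\in G_{\Omega'}$ such that
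\[
h_i(g)=-s_i\quad(i<j),\qquad \phi(g)(n_0)=-\lambda(\phi)\quad(\phi\in V).
\]
Take $q_j\notin S_j$ with Frobenius $g\sigma_-$ in a sufficiently large finite extension. Then $t_{q_j}(c_i)=-s_i$. By \S\ref{sssilent}, there is a non-zero $z_j\in H^1(\Q_{q_j},\mf n)$ such that $(z',z_j)$ is orthogonal to $V$. By Poitou--Tate duality, there is $c_j\in H^1(G_{S_j\cup\{q_j\}},M)$ which localizes to $z'$ at $S_j$, and to $z_j$ modulo unramified classes at $q_j$. It is unramified at each $q_i$ with $i<j$, and it satisfies \eqref{eqlink}.
\end{proof}

\begin{rem}\label{remd0}
If $d=0$, then the orthogonality holds for every $z$. Indeed, $\Gal(\Omega'/\Omega)$ is a sum of copies of $\bar T$ as a $G_{F'}$-module, so Lemma \ref{lemH1} gives $H^1(\Omega'/\Q,\ad^*)=0$.
\end{rem}

\section{Deformation of $L(\rho)$}\label{secdef}

In \S\ref{ssobs} we study the obstruction group $H^1(\Omega'/\Q,M^*)$. In \S\ref{ssfin} we prove a version of Theorem \ref{thmA} over finite rings.

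\subsection{The obstruction}\label{ssobs}
We keep the notation of \S\ref{ssgw}.

\begin{lem}\label{lemkey}
Suppose that the classes $\xi_1,\dots,\xi_d\in H^1(G_S,\bar W)$ are linearly independent over $\F_p[G]$. Let $\phi\in H^1(\Omega'/\Q,M(\xi)^*)$, and let $(y_i)_i\in H^1(G_S,\bar W)^d$ be its image. Then there is a matrix $C$ over $\F_p[G]$ with $C^\dagger=C$ such that $y_i=\sum_j\xi_jC_{ji}$ for all $i$.
\end{lem}

\begin{proof}
Put $\mc V:=\Hom_{G_{F'}}(\Gal(\Omega'/\Omega),\bar T)$. For $y\in H^1(G_S,\bar W)$, write $y|_{G_\Omega}=\sum_{\delta\in G}y_\delta\otimes\delta$ with $y_\delta\in\mc V$. We have $y_\delta=(y\delta^{-1})_1$. By Shapiro's lemma and Lemma \ref{lemH1}, the class $y$ is determined by its component at $\delta=1$. Hence the elements $\xi_\nu:=\xi_{i,\delta}$, indexed by $\nu=(i,\delta)$, are linearly independent over $\F_p$.

Let $g,g'\in G_\Omega$. They commute in $\Gal(\Omega'/\Q)$, so $(g-1)\phi(g')=(g'-1)\phi(g)$. We evaluate both sides at $(0,a)$. By \eqref{eqM}, we have $(g^{-1}-1)(0,a)=(a\xi(g),0)$, and we obtain
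\[
\sum_\nu\det\bigl(a\xi_\nu(g),y_\nu(g')\bigr)=\sum_\nu\det\bigl(a\xi_\nu(g'),y_\nu(g)\bigr).
\]
Choose $e\in\bar T$ and $a\in\ad$ with $\det(ae,e)\ne0$. Let $\lambda,\lambda'$ be any linear forms on $\mc V$. By Lemma \ref{lemsurj}, we can choose $g,g'$ such that $\psi(g)=\lambda(\psi)e$ and $\psi(g')=\lambda'(\psi)e$ for all $\psi\in\mc V$. It follows that $\sum_\nu\xi_\nu\otimes y_\nu\in\mc V\otimes\mc V$ is symmetric. So $y_\nu=\sum_{\nu'}c(\nu',\nu)\xi_{\nu'}$ for a symmetric matrix $c$ over $\F_p$.

The case $\nu=(i,1)$ gives $y_i=\sum_j\xi_jC_{ji}$, where
\[
C_{ji}:=\sum_{\delta\in G}c\bigl((j,\delta),(i,1)\bigr)\delta^{-1}.
\]
The other components of this equality show that $c((j,\delta'\delta),(i,\delta'))$ is independent of $\delta'$. Taking $\delta'=\delta^{-1}$ and using the symmetry of $c$, we get $C_{ji}^\iota=C_{ij}$.
\end{proof}

\subsection{Realization over finite rings}\label{ssfin}
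Let $\rho_0$ and $\rho$ be admissible lifts to $A$, and $Q$ a Kolyvagin set for $(\rho_0,F')$ with $r-1$ elements. A \emph{framing} of $\rho$ is a tuple of matrices $g_v\in\SL_2(A)$ for $v\in Q_p$, congruent to $1$ modulo $\mf m$, such that $\rho=g_v\rho_0g_v^{-1}$ on $G_{\Q_v}$. If $\rho$ has a framing, then $Q$ is a Kolyvagin set for $\rho$. The framing gives an isometry $P(\rho)\simeq P(\rho_0)$ which preserves $U$ and $U^0$, and we use it to regard $L(\rho)$ as a Lagrangian in $P(\rho_0)$.

\begin{thm}\label{thmfin}
Let $\rho_0$ be an admissible lift to $\Lambda/\mf m^k$, let $Q$ be as above, and let $1\le n\le k$. Let $L\subseteq P(\rho_0)$ be a Lagrangian with $L\equiv L(\rho_0)\bmod\mf m^n$. Then there is a framed admissible lift $\rho$ to $\Lambda/\mf m^k$ such that $\rho\equiv\rho_0\bmod\mf m^n$ and $L(\rho)=L$.
\end{thm}

\begin{proof}
We factor $\Lambda/\mf m^k\to\Lambda/\mf m^n$ into surjections $A'\to A$ with kernel $\F_p\varepsilon$ of order $p$, and start from $\rho_0\bmod\mf m^n$. Suppose that a framed admissible lift $\rho_A$ satisfies $L(\rho_A)=L\otimes A$. We lift it to $A'$ in two steps.

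\emph{Step 1: lifting the framing.} By Proposition \ref{propram}, $\rho_A$ has an admissible lift $\rho$ to $A'$. Let $S$ consist of $Q_p$ and the primes ramified in $F'(\rho)$. Lift each $g_v$ to $\SL_2(A')$, and write $g_v\rho_0g_v^{-1}=(1+\varepsilon z_v)\rho$ on $G_{\Q_v}$, where $z_v$ is a cocycle with values in $\ad$. Put $z_v:=0$ for the other $v\in S$. By Remark \ref{remd0}, Proposition \ref{propgw} with $d=0$ gives a cocycle $h$ and primes $q,q'$. The lift $(1+\varepsilon h)\rho$ is locally conjugate to $\rho_0$ at $Q_p$ and to $\rho$ at $S\setminus Q_p$. It is Steinberg at $q$ and $q'$, since there $\rho$ is Steinberg and the class of $h$ comes from $\mf n$. So it is admissible, and it has a framing which lifts the given one. We rename it $\rho$, and enlarge $S$ by $q$ and $q'$.

\emph{Step 2: moving the Lagrangian.} Let $x_1,\dots,x_r$ be a basis of $L(\rho)$, with reductions $\xi_i\in L(\bar\rho)$. The Lagrangians $L(\rho)$ and $L\otimes A'$ agree modulo $\varepsilon$. So $L\otimes A'$ has a basis $x_i+\varepsilon z_i$ with $z_i\in P(\bar\rho)$. Since both are isotropic, the matrix $B:=(\langle z_i,\xi_j\rangle)_{ij}$ over $\F_p[G]$ satisfies $B^\dagger=-B$.

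Represent the $x_i$ by cocycles. Together with $\rho$ and the projection to $G$, they define a homomorphism
\[
\varrho\colon G_S\longrightarrow W^r\rtimes(\GL_2(A')\times G).
\]
The elements $(\varepsilon w,1+\varepsilon a,1)$ with $w\in\bar W^r$ and $a\in\ad$ form an abelian normal subgroup. Under conjugation by $\varrho$, it is the module $M:=M(\xi)$ of \eqref{eqM}. Through $\bar W^r\subseteq M$, the tuple $(z_i)_i$ gives local classes at $Q_p$. We extend it by zero to $z\in\bigoplus_{v\in S}H^1(\Q_v,M)$.

Let $\phi\in H^1(\Omega'/\Q,M^*)$, where $\Omega'$ is attached to the present $\rho$ and $S$. With $y_i$ and $C$ as in Lemma \ref{lemkey}, the pairing of $z$ with $\phi$ is
\[
\sum_i\tr\langle z_i,y_i\rangle=\sum_{i,j}\tr(B_{ij}C_{ji}).
\]
We have $\tr(a^\iota)=\tr(a)$ and $\tr(ab)=\tr(ba)$. So the relations $B^\dagger=-B$ and $C^\dagger=C$ show that this sum equals its negative. Hence it is zero.

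Proposition \ref{propgw} now gives a cocycle $c$ with values in $M$, and two further silent primes. The homomorphism $c\cdot\varrho$ consists of a lift $\rho'$ of $\rho_A$ and cocycles $x'_1,\dots,x'_r$ for $\rho'$. At each $v\in S$, it is conjugate by an element of $M$ to the local homomorphism given by $\rho$ and $(x_i+\varepsilon z_{i,v})_i$. As in Step 1, $\rho'$ is admissible. The $\ad$-components of the conjugating elements give it a framing which lifts that of $\rho_A$, and for which $x'_i$ localizes to $x_i+\varepsilon z_i$ at $Q_p$.

The class $x_i'$ is unramified at $S\setminus Q_p$, because $x_i$ is. It is trivial at the two new primes, because they are silent. So $x_i'\in L(\rho')$, and $L(\rho')\supseteq L\otimes A'$. These modules have the same order, so they are equal.
\end{proof}

\section{Proof of main results}\label{secpf}

\subsection{Proof of Theorem \ref{thmA}}
Proposition \ref{propram} applied to $\bar\rho$ shows that $\mc H\ne\emptyset$. We pass to the limit by a compactness argument of Taylor--Wiles type.

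Write $F_\infty=\bigcup_jF_j$, where the $F_j\supseteq F$ form an increasing sequence of finite Galois extensions of $\Q$ with groups $G_j$. The admissible lifts to finite quotients of $\Lambda$ form a countable set. We enumerate it, beginning with $\bar\rho$. By Lemma \ref{lemQ}, choose a set $Q_j$ of $r-1$ primes which is a Kolyvagin set for $F_j$ and the first $j$ lifts. Choose an adapted basis for $(\bar\rho,F_j,Q_j)$. We obtain Lagrangians $\bar L_j\subseteq P\otimes_R\F_p[G_j]$. After passing to a subsequence, their images in each finite quotient stabilize. Their limit is a Lagrangian $\bar L\subseteq P/\mf mP$.

Let $\rho_0\in\mc H$. Choose $k_j\to\infty$ such that $Q_j$ is a Kolyvagin set for $(\rho_0\bmod\mf m^{k_j},F_j)$, and lift the adapted bases. We obtain Lagrangians $L_j$ over $(\Lambda/\mf m^{k_j})[G_j]$ lifting $\bar L_j$. A further subsequence converges to a Lagrangian $L_0\subseteq P$ lifting $\bar L$. By Proposition \ref{propL}, we have $X(\rho_0)/\mf a\simeq X(L_0)/\mf a$ for every open $\mf a$, and likewise for $Y$. An inverse limit of non-empty finite sets of isomorphisms is non-empty, so (i) follows.

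For (ii), we may assume that $R/\mf a=(\Lambda/\mf m^k)[G_k]$ with $k\ge n$. Choose $j$ in the subsequence with $j,k_j\ge k$ and $L_j\equiv L_0\bmod\mf a$. By Proposition \ref{propL} (ii), the data $(\rho_0\bmod\mf m^k,F_k,Q_j)$ give the Lagrangian $L_0\bmod\mf a$. Apply Theorem \ref{thmfin} to $L\bmod\mf a$, and lift the resulting representation to $\mc H$ by Proposition \ref{propram}. Proposition \ref{propL} (iii) completes the proof. \qed

\subsection{Generic Lagrangians}\label{ssgen}
Assume $F_\infty=F_{\rm cyc}$, and let $L_0\subseteq P$ be a Lagrangian. Extend a basis $l_1,\dots,l_r$ of $L_0$ to a hyperbolic basis $l_i,l_i'$. For $B\in M_r(R)$ with $B^\dagger=-B$, the elements $l_j+\sum_il'_iB_{ij}$ span a Lagrangian $L_B$. The module $Y(L_B)$ is the cokernel of an $r\times r$ matrix
\[
\Phi=a+bB,
\]
where $(a\ b)$ is the matrix of the surjection $P\to P/\sum_ie_iR$. The module $X(L_B)$ is the cokernel of the matrix $\Phi^0$ obtained by deleting the first row.

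We consider the family
\[
B=B_0+uB_1+u^2B_2+u^3B_3,\qquad B_j\in M_r(\Lambda[\Delta]),\quad B_j^\dagger=(-1)^{j+1}B_j .
\]
Since $u^\iota=-u$, we have $B^\dagger=-B$. Let $t=(t_1,\dots,t_m)$ be the coordinates of $(B_0,\dots,B_3)$ with respect to $\Z_p$-bases of the eigenspaces of $\dagger$ on $M_r(\Z_p[\Delta])$. We regard the $t_i$ as indeterminates with $\partial t_i=0$, and put $\mc D_\tau:=\det\tau(\Phi)\in\widetilde\Lambda[t]$.

\begin{lem}\label{lemgen}
Each of the following families has no common prime factor in $\widetilde\Lambda[t]$:
\begin{enumerate}[{\rm (a)}]
\item the maximal minors of $\tau(\Phi^0)$;
\item $\mc D_\tau$ and $\partial\mc D_\tau$;
\item $\mc D_\tau$ and $u$, if $\tau$ is not orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Prime factors other than $u$.} Over $\widetilde\Lambda[1/u]$, the linear map $t\mapsto(B,\partial B)$ is invertible. Indeed, on the two eigenspaces of $\dagger$ it is given by $2\times2$ matrices of determinants $2u$ and $2u^3$. So the entries of $Z:=\tau(B)$ and of $\partial Z$ are part of a system of polynomial coordinates.

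Let $(a'\ b')$ be a surjective $N'\times2N$ matrix over a field, with $N'\le N$. The $N\times N$ matrices $Z$ for which $a'+b'Z$ is not surjective form a subset of codimension at least $N-N'+1$. Indeed, a non-zero row vector $\lambda$ with $\lambda a'+\lambda b'Z=0$ must satisfy $\lambda b'\ne0$, so each point of $\mathbb P^{N'-1}$ imposes $N$ independent conditions on $Z$. We apply this over every residue field of $\widetilde\Lambda[1/u]$. It shows that the minors in (a) have no common factor, and that $\mc D_\tau$ is non-zero and has no prime factor in $\widetilde\Lambda[1/u]$.

Let $\pi$ be a common prime factor in (b). It divides $\mc D_\tau$, so it is a polynomial in $Z$ alone, and it involves some $Z_{ij}$. It then divides the coefficient of $\partial Z_{ij}$ in $\partial\mc D_\tau$, which is the partial derivative of $\mc D_\tau$ with respect to $Z_{ij}$. But $\mc D_\tau$ has degree one in $Z_{ij}$, so this derivative is non-zero and does not involve $Z_{ij}$. This is a contradiction.

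\emph{The prime $u$.} We put $x=u=0$ and extend scalars to $K:=\mc O[1/p]$. Write $U:=\sum_ie_iK[\Delta]$ and $U^0:=\sum_{i\ge2}e_iK[\Delta]$, and let $\vee$ now denote the $K$-linear dual. Through $\tr$, the matrices over $K[\Delta]$ correspond to the $\Delta$-invariant bilinear forms on $L_B\simeq K[\Delta]^r$, and $\dagger$ corresponds to transposition.

Choose $B_0$ over $K$ so that both $\Phi$ and $\Phi^0$ have maximal rank, and put $L:=L_{B_0}$. For $V=U$ or $U^0$, the map $L\to P/V^\perp$ has kernel $L\cap V^\perp$ and cokernel $(L\cap V)^\vee$. A change of $B_0$ in the direction $B'$ induces a map from the kernel to the cokernel, namely the restriction of the form $B'$. By maximality, this map is zero. So every invariant alternating form on $L$ vanishes on $(L\cap V)\times(L\cap V^\perp)$. Note that invariant forms on submodules extend to $L$, by semisimplicity.

Put $J_0:=L\cap U^0\subseteq J_1:=L\cap(U^0)^\perp$. Comparing the kernel and the cokernel of $\Phi^0$, we get $J_1\simeq J_0^\vee\oplus K[\Delta]$. If $J_0$ contained an irreducible submodule $\theta$, then $J_1$ would contain $\theta^\vee$ at least twice, and so a copy of it meeting $\theta$ trivially. An invariant alternating form pairs this copy with $\theta$, which is impossible. So $J_0=0$, and $u$ is not a common factor in (a).

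Put $J:=L\cap U$. We have $J\simeq J^\vee$, and $J$ has no non-zero invariant alternating form. So $J$ is a sum of distinct orthogonal irreducible representations. This proves (c), and shows that each $\tau(\Phi)$ has corank at most one. The derivative $\partial\Phi$ at $u=0$ induces a map $J\to J^\vee$, which is the sum of a fixed map and the form $B_1|_J$. Since $J$ has a non-degenerate invariant symmetric form, we can choose $B_1$ so that this map is bijective. For these values of $t$, each $\mc D_\tau$ vanishes to order at most one at $u=0$. So $u$ is not a common factor in (b).
\end{proof}

\begin{lem}\label{lembert}
Consider finitely many finite families in $\widetilde\Lambda[t]$, each without a common prime factor. For every $n\geq1$, there are values $t_i\in\mf m^n\subseteq\Lambda$ at which each family still has no common prime factor.
\end{lem}

\begin{proof}
It suffices to specialize $t_1$. Put $\mc B:=\widetilde\Lambda[t_2,\dots,t_m]$. By Gauss's lemma, the ideal generated by each family contains a non-zero element of $\mc B$. So only finitely many primes $\pi$ of $\mc B$ can become common factors. For each such $\pi$, every family has a member which is non-zero modulo $\pi$. Hence we need only avoid finitely many residue classes modulo $\pi$. No $\pi$ divides both $p$ and $x$, so there is $c\in\mf m^n$ divisible by none of them. The powers of $c$ are distinct modulo each $\pi$, since $1-c^j$ is a unit. Thus $t_1=c^j$ works for large $j$.
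\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $L_0$ be attached to $\rho_0$ by Theorem \ref{thmA}. By Lemmas \ref{lemgen} and \ref{lembert}, there is a Lagrangian $L=L_B\equiv L_0\bmod\mf m^n$ such that, for every $\tau$, none of the families (a)--(c) has a common factor in $\widetilde\Lambda$.

Let $\mf M$ be the maximal ideal of $\widetilde\Lambda$. The absence of a common factor is an $\mf M$-adically open condition. Indeed, $\widetilde\Lambda$ is a regular local ring of dimension three, so elements $\varphi_i$ have no common factor if and only if $(\varphi_1,\varphi_2,\dots,\psi)\supseteq\mf M^e$ for some $\psi\in\mf M$ and some $e$. By Nakayama's lemma, this inclusion persists when the $\varphi_i$ are changed modulo $\mf M^{e+1}$. Note also that $\partial\mf M^{e+1}\subseteq\mf M^e$.

Apply Theorem \ref{thmA} (ii) to $L$ and $\mf a:=(p,x,u)^eR$ with $e$ large. The zeroth Fitting ideals of $X(\rho)_\tau$ and $Y(\rho)_\tau$ agree modulo $\mf M^e$ with those of $X(L)_\tau$ and $Y(L)_\tau$. So the first contains a family without a common factor, which proves (i). The second contains an element $D_\tau\equiv\det\tau(\Phi)\bmod\mf M^e$, which proves (ii).

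Finally, a repeated prime factor of $D_\tau$, or a prime factor lying in $\mc O[[x]]$, would divide $\partial D_\tau$. The characteristic ideal of $Y(\rho)_\tau$ divides $D_\tau$, so the last assertion follows from the structure theorem. \qed

\section{Application to ordinary newforms}\label{secapp}

In this section, we take $F_\infty=F_{\rm cyc}$. For $x_0\in\overline{\Q}_p$ with $|x_0|<1$, let $\rho_{x_0}$ be the specialization of $\rho$ at $x=x_0$. By the left exactness in the proof of Proposition \ref{propL}, the dual Selmer groups of $\rho_{x_0}$ are the specializations of $X(\rho)$ and $Y(\rho)$.

\begin{cor}\label{cormem}
Let $\rho$ be as in Theorem \ref{thmB}.
\begin{enumerate}[{\rm (i)}]
\item For every $x_0$, the Greenberg Selmer group of $\rho_{x_0}$ over $F_{\rm cyc}$ is cotorsion over $\Z_p[[\Gamma]]$.
\item For all but finitely many $x_0$, we have $X(\rho_{x_0})\otimes\Q_p=0$, and $\Gamma$ acts semisimply on $Y(\rho_{x_0})\otimes\Q_p$.
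\item For every $\Z_p^d$-extension $\widetilde F/F$ containing $F_{\rm cyc}$, the dual fine Selmer group of $\rho$ over $\widetilde F$ is pseudo-null over $\Lambda[[\Gal(\widetilde F/F)]]$.
\end{enumerate}
\end{cor}

\begin{proof}
The element $D_\tau$ has no factor in $\mc O[[x]]$, so $D_\tau(x_0,u)\neq0$ for every $x_0$. This gives (i). The support of $X(\rho)$ and the common zero locus of $D_\tau$ and $\partial D_\tau$ have dimension at most one, so they have finitely many points in characteristic zero. If $x_0$ lies under none of these points, then $X(\rho_{x_0})\otimes\Q_p=0$ and each $D_\tau(x_0,u)$ has only simple zeros. This gives (ii).

For (iii), the invariants of $\mc A$ vanish over $\widetilde F$ and over its completions above $p$, and the other primes split completely in $\widetilde F/F_{\rm cyc}$. So the module in question has $\Gal(\widetilde F/F_{\rm cyc})$-coinvariants $X(\rho)$. Its dimension is therefore at most $d$, while the ring has dimension $d+2$.
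\end{proof}

Let $E/\Q$ be an elliptic curve without complex multiplication, and let $F/\Q$ be any finite Galois extension. Consider the primes $p\geq7$ of good reduction such that:
\begin{itemize}
\item $p$ splits completely in $F$, and $p\nmid[F:\Q]$;
\item $G_\Q\to\mathrm{Aut}(E[p])$ is surjective, and $a_p(E)\notin\{0,\pm1\}$;
\item $p\nmid v_\ell(j_E)$ whenever $v_\ell(j_E)<0$.
\end{itemize}
By Serre's theorems \cite{Se2,Se3}, they have density $1/[F:\Q]$. For such $p$, the conditions (A1)--(A3) hold for $E[p]$ with $\bar\beta$ unramified, and $E[p^n]$ is an admissible lift to $\Lambda/(x,p^n)$.

\begin{cor}
For such $p$ and every $n\geq1$, there are a newform $f$ of weight two with trivial character and an ordinary prime $\mf p\mid p$ of its Hecke field, with $\rho_{f,\mf p}\equiv E[p^n]\bmod p^n$, such that the $\mf p$-primary Selmer group of $f$ over $F_{\rm cyc}$ is cotorsion. In particular, the abelian variety attached to $f$ has bounded Mordell--Weil rank in the layers of $F_{\rm cyc}/F$.
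\end{cor}

\begin{proof}
Lift $E[p^n]$ to $\rho_0\in\mc H$ by Proposition \ref{propram}, and apply Theorem \ref{thmB}. Let $f$ correspond to the specialization at $x_0=0$, and use Corollary \ref{cormem} (i). The Kummer images of the Mordell--Weil groups lie in the Selmer group, whose $\Z_p$-corank is finite.
\end{proof}

Mazur and Rubin \cite{MR2} showed that, under suitable hypotheses, dual Selmer groups of elliptic curves have skew-Hermitian presentations. Theorem \ref{thmA} gives the following converse.

\begin{cor}
Let $F=\Q$. There is a skew-Hermitian matrix $\bar H$ over $\F_p[[\Gamma]]$ with the following properties. For every $\rho\in\mc H$, the module $Y(\rho)$ is the cokernel of a skew-Hermitian lift of $\bar H$ to $R$. Conversely, for every skew-Hermitian lift $H$ of $\bar H$ and every open ideal $\mf a$, there is $\rho\in\mc H$ with $Y(\rho)/\mf a\simeq(\Coker H)/\mf a$.
\end{cor}

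\begin{proof}
Here $R$ is local. Change the hyperbolic basis, keeping $\sum_ie_iR$ fixed, so that over the residue field the intersection of $\bar L$ with the span of the $e_i$ has basis $e_1,\dots,e_s$. Then exchange $e_i$ and $f_i$ for $i>s$, and call the resulting hyperbolic basis $l_i,l'_i$. Over the residue field, $\bar L$ is orthogonal to $e_1,\dots,e_s$, so it meets the span of the $l_i'$ trivially. Hence, in the notation of \S\ref{ssgen}, we have $\bar L=L_{\bar B}$ for a skew-Hermitian matrix $\bar B$. The lifts of $\bar L$ are the $L_B$ for the skew-Hermitian lifts $B$ of $\bar B$. The module $Y(L_B)$ is the cokernel of the upper left $s\times s$ block of $B$. We take $\bar H$ to be that block of $\bar B$, and apply Theorem \ref{thmA} with $n=1$.
\end{proof}

\end{document}
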